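\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Bounding curvature by Stokes' theorem]{Bounding curvature along a K\"ahler-Ricci flow by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan, Zhang and Zhang showed that, along the normalized K\"ahler-Ricci flow on a Fano manifold of dimension $n\geq 3$, an $L^n$ bound for the curvature implies a pointwise bound, and hence subconvergence to a soliton. We give a short proof, in which the blow-up limit is shown to be flat by two applications of Stokes' theorem. No description of the limit as a complex manifold, or of its cone at infinity, is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a compact K\"ahler manifold with $\dim_{\mathbb C}M=n$ and $c_1(M)>0$. We consider the normalized K\"ahler-Ricci flow
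\begin{equation}\label{flow}
\partial_t g(t)=-Ric(g(t))+g(t),
\end{equation}
with K\"ahler forms $\omega(t)\in 2\pi c_1(M)$. Solutions exist on $[0,\infty)$ by Cao \cite{Cao}. Perelman's estimates (see \cite{ST}) provide constants $C,\kappa>0$ such that, at all times,
\begin{itemize}
\item[(1)] the scalar curvature satisfies $|R|\leq C$, and the diameter is at most $C$;
\item[(2)] every ball of radius $s\leq 1$ has volume at least $\kappa s^{2n}$.
\end{itemize}
The following theorem is the main result of Ruan, Zhang and Zhang \cite{RZZ}. Sesum \cite{Se} had obtained it earlier for flows with bounded Ricci curvature. The aim of this note is to simplify its proof.

\begin{theorem}\label{main}
Let $g(t)$, $t\in[0,\infty)$, solve \eqref{flow} with $\omega(0)\in 2\pi c_1(M)$. If $n\geq 3$ and
\[
\sup_{t\geq 0}\int_M|Rm(g(t))|^n\,dv_t<\infty,
\]
then
\[
\sup_{M\times[0,\infty)}|Rm(g(t))|<\infty .
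\]
Moreover, every sequence $t_k\to\infty$ has a subsequence along which $(M,J,g(t_k+t))$, $t\in[0,1]$, converges smoothly, modulo diffeomorphisms, to a compact K\"ahler-Ricci soliton.
\end{theorem}

As in \cite{RZZ}, we blow up at points of large curvature and use the integrality of $c_1(M)$. We apply integrality to all $2$-cycles of the limit, and so reduce Theorem \ref{main} to a rigidity statement.

\begin{theorem}\label{rigid}
Let $(N,g,\omega)$ be a complete connected Ricci-flat K\"ahler manifold of complex dimension $n\geq 3$ with bounded curvature. Suppose that
\[
\int_N|Rm|^n\,dv<\infty\qquad\text{and}\qquad \Vol B(x,s)\geq\kappa s^{2n}
\]
for some $\kappa>0$ and all $x\in N$, $s>0$. If $\omega$ is exact, then $g$ is flat.
\end{theorem}

At this point \cite{RZZ} invokes Tian's theorem \cite{Ti} that the limit is a resolution of some $\mathbb C^n/\Gamma$, in order to find a compact subvariety in it. That theorem requires a curvature decay estimate, the identification of the end, and Kohn's estimates for $\square_b$. One may instead combine the coordinates at infinity of Bando, Kasue and Nakajima \cite{BKN} with \cite{HRS}, which uses a projective compactification and Schlessinger's rigidity theorem. Another approach to the rigidity of the complex structure is given in \cite{CD2}. We use none of these results.

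The closest precedent for our proof is the work of Chen and Donaldson \cite[\S2]{CD1} on K\"ahler-Einstein threefolds. From them we take the idea of writing $\int|Rm|^2$ as a boundary integral when $\omega$ is exact, and of making it small by curvature decay. Their argument first identifies a tangent cone at infinity with $\mathbb C^3/\Gamma$, by Cheeger-Colding-Tian theory. The cone supplies barriers for the decay estimate, and a boundary with $H^1=0$ on which $\omega$ has a controlled primitive. Related vanishing results that assume a controlled primitive, in the spirit of Gromov \cite{Gr}, are \cite[Corollary 2.9]{Hu} and \cite[Lemma 5.1]{Zh}.

Two changes allow us to do without the cone, in all dimensions $n\geq3$. First, we integrate by parts once more on the boundary, using a primitive of the Pontryagin form. The primitive of $\omega$ then drops out, and the topology of the boundary plays no role. Second, we derive the decay we need from the Green function and H\"older's inequality. This decay is weaker than that known from \cite{BKN}, but its proof takes half a page.

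In \S2 we deduce Theorem \ref{main} from Theorem \ref{rigid}, which is proved in \S3. We comment on the hypotheses in \S4.

\section{Proof of Theorem 1.1}

Up to scaling and a change of time, \eqref{flow} is the Ricci flow. Thus Hamilton's compactness theorem (\cite{Ha}, \cite[Appendix E]{KL}) is available: complete pointed flows on a common time interval, with uniformly bounded curvature and with unit balls of volume uniformly bounded below, subconverge smoothly after the initial time to a complete flow. In our situation the complex structures are parallel tensors of constant norm, so they subconverge too and the limit is K\"ahler.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the curvature is unbounded. Let $Q_k$ be the maximum of $|Rm|$ on $M\times[0,k]$, attained at $(x_k,t_k)$. Then $Q_k\to\infty$ and $t_k\to\infty$. The metrics
\[
g_k(t)=Q_k\,g(t_k+Q_k^{-1}t),\qquad t\in(-1,0],
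\]
satisfy $|Rm|\leq1$, with equality at $(x_k,0)$. By (1) and (2), they have $|R|\leq C/Q_k$, and their balls of radius $s\leq Q_k^{1/2}$ have volume at least $\kappa s^{2n}$.

Hence a subsequence of $(M,g_k(t),x_k)$ converges to a complete K\"ahler solution $(N,g_\infty(t),x_\infty)$ of $\partial_tg_\infty=-Ric$ with $R\equiv0$. The equation $\partial_tR=\frac12\Delta R+|Ric|^2$ shows that it is Ricci-flat. The integral $\int|Rm|^n\,dv$ is scale invariant, so $g_\infty(0)$ satisfies the curvature and volume hypotheses of Theorem \ref{rigid}. Also $|Rm(g_\infty(0))|(x_\infty)=1$.

Let $\omega_\infty$ be the K\"ahler form of $g_\infty(0)$, and let $F_k$ be the embeddings into $M$, defined on an exhaustion of $N$, that realize the convergence. For any smooth integral $2$-cycle $z$ in $N$,
\[
\int_z\omega_\infty=\lim_{k\to\infty}Q_k\int_zF_k^*\omega(t_k)
=\lim_{k\to\infty}2\pi Q_k\,\langle c_1(M),(F_k)_*z\rangle .
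\]
Since the limit is finite and $Q_k\to\infty$, the integers $\langle c_1(M),(F_k)_*z\rangle$ vanish for large $k$. So all periods of $\omega_\infty$ are zero, and $\omega_\infty$ is exact by de Rham's theorem. By Theorem \ref{rigid}, $g_\infty(0)$ is flat. This contradiction proves the curvature bound.

The last assertion follows by a standard argument (cf. \cite{ST}), which we recall. Given any $t_k\to\infty$, the curvature bound, (1) and (2) show that a subsequence of $g(t_k+t)$, $t\in(-1,2)$, converges to a K\"ahler solution $h(t)$ of \eqref{flow} on a compact manifold $X$. Perelman's entropy $\mu(g)=\inf_f\mathcal W(g,f,\frac12)$ is nondecreasing along \eqref{flow}, and continuous under smooth convergence on a compact manifold. Hence $\mu(h(t))$ is constant.

Let $f(1)$ be a minimizer for $\mu(h(1))$, and extend it to $[0,1]$ by the conjugate heat equation. Perelman's monotonicity formula \cite[\S3]{Pe} gives
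\[
0=\mu(h(1))-\mu(h(0))\geq\frac12\int_0^1\!\!\int_X|Ric+\nabla^2f-h|^2\,\frac{e^{-f}}{(2\pi)^n}\,dv\,dt .
\]
Thus $Ric+\nabla^2f=h$. In particular $\nabla^2f$ is Hermitian, so $\nabla f$ is real holomorphic and $h(t)$ is a K\"ahler-Ricci soliton.
\end{proof}

\section{Proof of Theorem 1.2}

Fix $p\in N$, and put $r=d(p,\cdot)$ and $u=|Rm|=(\sum R_{abcd}^2)^{1/2}$. The letter $C$ denotes constants that depend only on $(N,g,p)$ and on choices made once. We use four standard facts of Riemannian geometry.

\begin{itemize}
\item[(a)] Bishop's inequality gives $\Vol B(x,s)\leq Cs^{2n}$. Summing over dyadic annuli, we find that the integral of $d(x,\cdot)^{-a}$ is at most $C_a\delta^{2n-a}$, over $B(x,\delta)$ if $0<a<2n$, and over its complement if $a>2n$.

\item[(b)] Since $Ric\geq0$ and $\Vol B(x,s)\geq\kappa s^{2n}$, there is a Green function with $0<G(x,y)\leq Cd(x,y)^{2-2n}$ \cite[\S5]{LY}.

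\item[(c)] On a complete Ricci-flat manifold, the Bochner formula gives $\Delta|Rm|\geq-c|Rm|^2$ weakly, with $c=c(n)>0$. A bound for $|Rm|$ on $B(x,1)$ bounds every $|\nabla^lRm|(x)$ \cite{Shi}. Together with a lower bound for $\Vol B(x,1)$, it bounds the injectivity radius at $x$ from below \cite{CGT}.

\item[(d)] (Cheeger-Gromov compactness for domains; see \cite[pp.~464--466]{An}.) Let $g_j$ be complete metrics on $N$, let $K_j$ be nonempty compact sets, and let $U_j$ be the $1$-neighbourhood of $K_j$ for $g_j$. Suppose that, uniformly in $j$, the volume of $U_j$ and each $\sup_{U_j}|\nabla^lRm(g_j)|$ are bounded, and the injectivity radius on $U_j$ has a positive lower bound. Then there are a compact $2n$-manifold $W$ with smooth boundary, possibly disconnected, and along a subsequence embeddings $\Phi_j:W\to U_j$, such that $K_j\subset\Phi_j(W\setminus\partial W)$ and $\Phi_j^*g_j$ converges smoothly to a metric on $W$.
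\end{itemize}

\begin{lemma}\label{decay}
The function $\phi(s)=\sup_{\{r\geq s\}}u$ is $o(s^{-n})$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $\varepsilon(s)=\|u\|_{L^n(\{r\geq s\})}$, so that $\varepsilon(s)\to0$. Let $x\in N$ and $s\geq0$. Split the integral below at $d(x,y)=\delta$, and on the outer part use H\"older's inequality with exponents $\frac n{n-2}$ and $\frac n2$. By (a) and (b),
\begin{equation}\label{tail}
\begin{split}
\int_{\{r\geq s\}}G(x,y)u(y)^2\,dv(y)
&\leq C\inf_{\delta>0}\big(\delta^2\phi(s)^2+\delta^{-2}\varepsilon(s)^2\big)\\
&=2C\varepsilon(s)\phi(s).
\end{split}
\end{equation}
Taking $s=0$, we see that $w(x)=\int_NG(x,y)u(y)^2\,dv(y)$ is finite, and it solves $\Delta w=-u^2$. By (c), $u-cw$ is subharmonic and $u$ is Lipschitz. As $u\in L^n$, the lower volume bound forces $u\to0$ at infinity. Since $w\geq0$, the maximum principle gives $u\leq cw$.

Now put
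\[
\psi(s)=s^{2n-2}\phi(s),\qquad E(s)=\int_{\{r<s\}}u^2\,dv .
\]
If $r(x)\geq2s$ and $r(y)<s$, then $G(x,y)\leq Cs^{2-2n}$. So $u\leq cw$ and \eqref{tail} give
\[
\psi(2s)\leq AE(s)+A\varepsilon(s)\psi(s)
\]
for a constant $A$. Enlarging $A$ if necessary, we also have, by H\"older's inequality and (a),
\[
E(2s)-E(s)\leq\phi(s)\int_{\{s\leq r<2s\}}u\,dv\leq A\varepsilon(s)\psi(s).
\]
Therefore $F=4AE+\psi$ satisfies
\[
F(2s)\leq5AE(s)+(4A^2+A)\varepsilon(s)\psi(s)\leq\tfrac54F(s)
\]
for all $s\geq s_0$, if $s_0$ is large. Since $\frac54<\sqrt2$, we get $\psi(2^ks_0)\leq 2^{k/2}F(s_0)$. As $\phi$ is nonincreasing, it follows that $\phi(s)=O(s^{5/2-2n})$. Finally $\frac52-2n<-n$, because $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Omega_{ab}$ be the curvature $2$-forms in a real orthonormal frame, and let
\[
P=\operatorname{tr}(\Omega\wedge\Omega)=-\sum_{a,b}\Omega_{ab}\wedge\Omega_{ab}.
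\]
This closed $4$-form is a constant multiple of the first Pontryagin form, and it is unchanged when $g$ is scaled. Each $\Omega_{ab}$ is of type $(1,1)$ because $g$ is K\"ahler, and trace-free because $Ric=0$. A real $(1,1)$-form $\theta$ whose eigenvalues $\lambda_i$ sum to zero satisfies
\[
\theta\wedge\theta\wedge\frac{\omega^{n-2}}{(n-2)!}
=\sum_{i\neq l}\lambda_i\lambda_l\,dv=-\sum_i\lambda_i^2\,dv .
\]
Summing over $a,b$ gives the classical identity
\begin{equation}\label{CW}
P\wedge\omega^{n-2}=\tfrac12(n-2)!\,|Rm|^2\,dv .
\end{equation}

We choose domains over which to integrate \eqref{CW}. For $j\in\mathbb N$, let $g_j=j^{-2}g$ and $K_j=\{r=3j\}$, so that $U_j\subset\{2j<r<4j\}$. On $\{r\geq j\}$, Lemma \ref{decay} gives
\[
|Rm(g_j)|_{g_j}\leq\sigma_j:=j^2\phi(j)=o(j^{2-n}).
\]
By (a), (c) and the lower volume bound, (d) applies. We obtain embeddings $\Phi_j:W\to U_j$ along a subsequence, and the limit of $\Phi_j^*g_j$ is flat because $\sigma_j\to0$. Put
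\[
D_j=\{r\leq3j\}\cup\Phi_j(W),\qquad\Sigma_j=\Phi_j(\partial W).
\]
Since $K_j$ lies in the interior of $\Phi_j(W)$, the set $D_j$ is a smooth compact domain whose boundary is a union of components of $\Sigma_j$.

By Chern-Weil theory, the class of the Pontryagin form on $W$ is independent of the metric. Since $W$ carries a flat metric, $\Phi_j^*P$ is exact, and so is its restriction to $\partial W$. On the fixed closed manifold $\partial W$, with the limit metric, Hodge theory gives every exact form $\beta$ the primitive $d^*\Delta^{-1}\beta$, of $L^2$-norm at most $C\|\beta\|_{L^2}$; here $\Delta=dd^*+d^*d$. The metrics $\Phi_j^*g_j$ are uniformly equivalent to their limit, and $|P|_{g_j}\leq C\sigma_j^2$ on $U_j$. Hence there are $3$-forms $\tau_j$ on $\Sigma_j$ with
\begin{equation}\label{tau}
d\tau_j=P|_{\Sigma_j},\qquad
\|\tau_j\|_{L^1(\Sigma_j,g_j)}\leq C\|\tau_j\|_{L^2(\Sigma_j,g_j)}\leq C\sigma_j^2 .
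\end{equation}

Now write $\omega=d\alpha$. Since $n\geq3$, we may apply Stokes' theorem to $P\wedge\alpha\wedge\omega^{n-3}$ on $D_j$, and then to $\tau_j\wedge\alpha\wedge\omega^{n-3}$ on the closed manifold $\partial D_j$. This gives
\[
\int_{D_j}P\wedge\omega^{n-2}
=\int_{\partial D_j}d\tau_j\wedge\alpha\wedge\omega^{n-3}
=\int_{\partial D_j}\tau_j\wedge\omega^{n-2}.
\]
We have $|\omega^{n-2}|_{g_j}=Cj^{2n-4}$. So by \eqref{CW} and \eqref{tau},
\[
\int_{B(p,3j)}|Rm|^2\,dv\leq\int_{D_j}|Rm|^2\,dv\leq C\,(j^{n-2}\sigma_j)^2\longrightarrow0 .
\]
Thus $Rm\equiv0$.
\end{proof}

\section{Remarks on the hypotheses}

Theorem \ref{rigid} fails for K\"ahler surfaces, where the left side of \eqref{CW} contains no factor $\omega$. The Eguchi-Hanson metric on $T^*S^2$ satisfies the curvature and volume hypotheses, and has a $2$-sphere of K\"ahler forms. Integration over the zero section is an odd continuous function on this sphere, so one of these forms has zero period and is exact. Like that of \cite{RZZ}, our argument therefore does not apply when $n=2$.

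Exactness is needed in every dimension, as Calabi's metric \cite{Cal} on the canonical bundle of $\mathbb{CP}^{n-1}$ shows. However, the proof uses only that $\omega^{n-2}$ is exact, since any primitive of this form can replace $\alpha\wedge\omega^{n-3}$.

\end{document}
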